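# Selling Information in Installments

Claude

*Autonomous unpublished manuscript*

**Abstract.** A seller of information can charge in installments, but her buyer can leave once he has learned enough. Babaioff, Kleinberg, and Paes Leme (2012) left open how to maximize revenue in this setting when the buyer's type is correlated with the information and payments cannot be refunded. We show that every protocol can be replaced by a menu of *clocks*, under which the buyer pays up to a secret, state-dependent total and then receives one message. This characterization yields a fully polynomial-time approximation scheme with exact incentives. Approximation is unavoidable: an optimal protocol need not exist even with two states, types, and actions, and deciding whether the seller can extract the full surplus is #P-hard even with two types.

## 1 Introduction

Consultants, laboratories, and data vendors often bill their clients while an engagement is under way. A bill that depends on what the seller has found is a useful screening device, because clients with different beliefs expect to pay different amounts. It is also a message. A client who is asked for more money learns something about the findings, and may prefer to act on that inference rather than pay.

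In this paper, we study the seller's problem in the model of Babaioff, Kleinberg, and Paes Leme (2012), henceforth BKP. The seller observes a state and commits to a finite protocol of messages and payments. The buyer has a private type, possibly correlated with the state, and eventually takes an action. BKP show that one round is optimal, and computable in polynomial time, if type and state are independent or if the buyer cannot quit. They also show that several rounds can be necessary when type and state are correlated, the buyer can quit, and money flows only to the seller. For this case, they leave open the form of optimal protocols, their size, and their computation. We address all three questions.

Our description of feasible payoffs in Proposition 1 follows Doval and Smolin (2024). They write the payoffs that heterogeneous types obtain from one information structure as the unconditional expectation of a single vector-valued, *truth-adjusted* function, so that the feasible payoff profiles form a section of a convex hull. Quitting appears to rule out this description, because a buyer's deviations are stopping rules on an arbitrary tree. We recover it by reducing each stopping rule to a spending limit and a fallback action, and treating each such plan as a separate type.

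Theorem 1 provides the reduction. Every protocol can be replaced by a menu of clocks with the same payoffs and payments. Proposition 1 then describes what a clock can deliver to all plans at once.

Theorem 2 gives a fully polynomial-time approximation scheme. It finds an exactly incentive compatible protocol that earns at least a fraction $1-\varepsilon$ of the supremum revenue over protocols of all sizes.

Theorem 3 shows that the supremum need not be attained. In an example with two states, types, and actions, the optimal revenue is $(9+2\ln 2)/20$, and protocols with $n$ payments fall short of it by $\Theta(1/n)$. Thus, no bound on the size of an optimal protocol exists, polynomial or otherwise.

Theorem 4 shows that the exact problem is #P-hard with two types. The running time in Theorem 2 therefore cannot be made polynomial in $\log(1/\varepsilon)$ unless $\mathrm{FP}=\#\mathrm{P}$.

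**Related Literature:** Our work belongs to the literature on selling information. Chen, Xu, and Zheng (2020) obtain simple optimal mechanisms for correlated types by letting the seller take a deposit and return part of it. Bergemann, Bonatti, and Smolin (2018) and Cai and Velegkas (2021) study menus of experiments whose prices do not depend on the state. We know of no earlier characterization, or near-optimal algorithm, for general protocols with quitting and without refunds.

We also build on the belief-based approach of Kamenica and Gentzkow (2011). The underlying change of measure appears in Alonso and Câmara (2016), and BKP use it for one-round mechanisms. From Doval and Smolin (2024) we take Proposition 1's treatment of all types jointly, through a convex hull and its supporting persuasion problems.

Gradual disclosure has been studied in other settings. Hörner and Skrzypacz (2016) derive it from a hold-up problem without commitment. Ely and Szydlowski (2020), Koh and Sanguanmoo (2022), and Saeedi, Shen, and Shourideh (2024) use information to keep an agent waiting, the last with heterogeneous priors. Theorem 1 shares with this work, and with Myerson (1986), the principle that an agent should learn nothing early except that he is to continue. Here, money plays the role of time, and the clocks must also screen private types.

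Finally, we use three known algorithmic ideas. Discounting prices to repair incentives is attributed to Nisan by Balcan et al. (2008); see also Madarász and Prat (2017). Fleischer and Sethuraman (2005) use geometric grids for continuous linear programs. Our hardness proof follows Disser and Skutella (2019) in hiding a hard problem in a parametric optimum with exponentially many breakpoints, as in Klee and Minty (1972).

**Notation:** We write $\mathrm e$ for the vector of ones and $z^+$ for $\max\{z,0\}$. Division of vectors is componentwise, and $\operatorname{co}$ denotes the convex hull. In computational statements, all data are rational and listed explicitly in binary. All proofs are in the appendix.

## 2 Model

The seller observes a state $\omega\in\Omega$, and the buyer observes a type $\theta\in\Theta$. Both sets are finite. Type $\theta$ has probability $q_\theta>0$ and belief $\mu_\theta\in\Delta(\Omega)$. The prior $\mu_0=\sum_\theta q_\theta\mu_\theta$ has full support.

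**Payoffs:** The buyer takes an action in a finite set $A$ and receives $u(\theta,\omega,a)$ minus his payments. Adding a function of $(\theta,\omega)$ to $u$ changes no incentive, so we normalize $\max_a u(\theta,\omega,a)=0$. Let $\bar u=\max|u|$. The value of full information to type $\theta$ is
$$V_\theta=-\max_a\sum_\omega\mu_\theta(\omega)u(\theta,\omega,a).$$
No type pays more than $V_\theta$ in expectation. We call $\sum_\theta q_\theta V_\theta$ the *full surplus*.

**Protocols:** A protocol is a finite rooted tree with three kinds of internal nodes.

- At a *seller node*, a child is drawn from a specified distribution that depends on $\omega$.
- At a *buyer node*, the buyer chooses a child.
- At a *payment node*, which has one child, the buyer must pay a specified nonnegative amount to proceed.

The buyer observes the current node and may quit at any node. He takes his action when he quits or reaches a leaf.

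**Definition 1 (Optimal revenue).** The *revenue* of a protocol is the expected total payment when each type uses an optimal strategy and breaks ties in the seller's favor. The *optimal revenue* $R^*$ is the supremum of revenue over all protocols.

Payoffs and payments are linear in the buyer's randomization, so we consider only pure strategies. The following example runs through the paper.

**Example 1 (Two clients).** The buyer wishes to guess a state in $\{0,1\}$. Type $\theta_L$ has probability $4/5$, belief $(1/2,1/2)$, and loses $1$ from a wrong guess. Type $\theta_H$ has probability $1/5$, belief $(1/4,3/4)$, and loses $3$. Their values of full information are $1/2$ and $3/4$. Posting the price $1/2$ earns $1/2$.

To charge $\theta_H$ more, the seller would like $\theta_L$ to pay mostly in state $1$, which $\theta_H$ considers more likely. If she bills only in state $1$, however, the bill reveals the state and the buyer leaves. ◊

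**Remark 1 (Tie-breaking).** The tie-breaking rule does not affect $R^*$. Multiply all payments in a protocol by $1-\delta$. By revealed preference, every optimal strategy then pays at least $1-\delta$ times what the same type paid before.

## 3 Characterization

**Truth-adjusted payoffs:** We describe an event by its likelihood vector $x\in\mathbb R_+^\Omega$, where $x(\omega)$ is its probability in state $\omega$. Define
$$\pi_\theta(x)=\sum_\omega\mu_\theta(\omega)x(\omega),\qquad u_{\theta,a}(x)=\sum_\omega\mu_\theta(\omega)x(\omega)u(\theta,\omega,a),\qquad v_\theta(x)=\max_a u_{\theta,a}(x).$$
Thus, $\pi_\theta(x)$ is the probability that type $\theta$ assigns to the event, and $v_\theta(x)$ is his payoff on it, weighted by that probability. The function $v_\theta$ is convex and positively homogeneous, and $-\bar u\,\pi_\theta\le v_\theta\le0$.

If the event has unconditional probability $p$ and leads from $\mu_0$ to the posterior $\eta$, then $x=p\,\eta/\mu_0$. The map $\eta\mapsto v_\theta(\eta/\mu_0)$ is the truth-adjusted welfare function of Doval and Smolin (2024), in the form they give for information about a variable correlated with the type.

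**Definition 2 (Clock).** A *clock* is a finite family $c=(t_j,x_j)_j$ of times $t_j\ge0$ and likelihood vectors $x_j$ with $\sum_jx_j=\mathrm e$.

To run a clock, the seller secretly draws a message $j$ with probability $x_j(\omega)$. She then raises the buyer's cumulative payment through the distinct values of the times, in increasing order, and announces $j$ when it equals $t_j$. This is a protocol: at each stage, a seller node either announces a message or requests the next installment, with the appropriate conditional probabilities.

Let $S(b)=\sum_{t_j>b}x_j$ be the likelihood that the clock runs past $b$. A buyer of type $\theta$ with *spending limit* $b$ obtains
$$U_\theta(c,b)=\sum_{t_j\le b}\big[v_\theta(x_j)-t_j\pi_\theta(x_j)\big]+v_\theta(S(b))-b\,\pi_\theta(S(b)).\tag{1}$$
His expected payment is $\int_0^b\pi_\theta(S(s))\,ds$. Write $U_\theta(c)$ for his payoff from following the clock to the end. Then
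$$U_\theta(c)-U_\theta(c,b)=\sum_{t_j>b}v_\theta(x_j)-v_\theta(S(b))-\int_b^\infty\pi_\theta(S(s))\,ds.\tag{2}$$

**Definition 3 (Incentive compatibility).** A menu of clocks $(c_\theta)_{\theta\in\Theta}$ is *incentive compatible* if $U_\theta(c_\theta)\ge U_\theta(c_{\theta'},b)$ for all $\theta,\theta'$ and all $b\ge0$.

Participation is implied, because $U_\theta(c,0)\ge v_\theta(\mathrm e)=-V_\theta$.

**Theorem 1 (Clocks suffice).** *Fix a protocol and an optimal strategy for each type. There is an incentive compatible menu of clocks under which each type has the same payoff and the same expected payment. The clock of type $\theta$ has one message for each pair of a total payment and an action that his strategy can produce. Conversely, every incentive compatible menu is a protocol in which it is optimal for each type to follow his own clock to the end.*

The seller plays the original protocol in private, on the buyer's behalf, and discloses only whether the bill has been covered. A buyer could have enforced any spending limit in the original protocol as well. This step uses the absence of refunds: once the cumulative payment exceeds a limit, the final payment does too.

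**Plans as types:** A *plan* $(\theta,b,a)$ consists of a type, a spending limit, and the action taken if the limit is reached. Its truth-adjusted payoff at posterior $\eta$ and time $t$ is
$$\hat w_{\theta,b,a}(\eta,t)=\begin{cases}v_\theta(\eta/\mu_0)-t\,\pi_\theta(\eta/\mu_0)&\text{if }t\le b,\\ u_{\theta,a}(\eta/\mu_0)-b\,\pi_\theta(\eta/\mu_0)&\text{if }t>b.\end{cases}$$
Fix a finite set of times $\mathcal T\ni0$. Let $\hat{\mathrm w}(\eta,t)$ be the vector that lists these payoffs for all plans with $b\in\mathcal T$, together with the truth-adjusted payments $t\,\pi_\theta(\eta/\mu_0)$ of all types. The *profile* of a clock is the corresponding vector of expected payoffs and payments.

**Proposition 1 (Feasible profiles).** *The set of profiles of clocks with times in $\mathcal T$ is the polytope*
$$\mathrm W=\Big\{\mathrm w:(\mu_0,\mathrm w)\in\operatorname{co}\bigcup_{t\in\mathcal T}\operatorname{graph}\hat{\mathrm w}(\cdot,t)\Big\}.$$
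*Moreover, in a revenue-maximizing incentive compatible menu with times in $\mathcal T$, each clock $c_\theta$ solves a Bayesian persuasion problem with indirect utility $\max_{t\in\mathcal T}\lambda_\theta\cdot\hat{\mathrm w}(\eta,t)$, for some vector of weights $\lambda_\theta$.*

Once the times are fixed, the seller's dynamic problem is thus a static one. She chooses one point of $\mathrm W$ for each type, subject to linear inequalities. Let $R(\mathcal T)$ denote its value.

**Corollary 1 (A linear program).** *The value $R(\mathcal T)$ and a menu that attains it can be computed in time polynomial in the size of the instance and of $\mathcal T$.*

## 4 Near-optimal protocols

It remains to choose the times. Rounding them changes what the buyer pays and can therefore change which clock he picks and when he quits. The next result shows that a geometric grid, combined with a small discount, controls both effects. Let $R_0=\max_\theta q_\theta V_\theta$. Posting a price for full information shows that $R^*\ge R_0$, and if $R_0=0$ there is nothing to sell.

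**Theorem 2 (Approximation scheme).** *Suppose $R_0>0$. For every $\varepsilon\in(0,1)$, an incentive compatible menu of clocks with revenue at least $(1-\varepsilon)R^*$ can be computed in time polynomial in $1/\varepsilon$ and the size of the instance. Each clock requests at most*
$$O\Big(\varepsilon^{-2}\log\frac{2\bar u}{\varepsilon R_0}\Big)$$
*installments.*

The numbers of states, types, and actions are all part of the input. The grid can be kept finite because the buyer's option to quit limits the seller: a buyer continues only if his expected remaining bill is at most $\bar u$, so the total bill has an exponential tail.

**Corollary 2 (Revenue targets).** *There is an algorithm that, given an instance and a rational $R\neq R^*$, decides whether some protocol earns at least $R$.*

## 5 The limits of exact optimization

### 5.1 Does an optimal protocol exist?

Let $R_n$ be the supremum revenue of protocols with at most $n$ payment nodes on each path. We place no other restriction on their size.

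**Theorem 3 (No optimal protocol).** *In Example 1, $R^*=(9+2\ln2)/20$, and for every $n\ge1$,*
$$\frac1{80n}\le R^*-R_n\le\frac1{40n}.$$
*In particular, no protocol is optimal, and $R^*$ is transcendental.*

**Example 1 (continued).** The near-optimal protocols converge to a continuous clock for $\theta_L$. In state $1$, it stops at $\ln2$. In state $0$, it is still running at time $s\le\ln 2$ with probability $2e^{-s}-1$. When it stops, it reveals the state.

As he pays, $\theta_L$ grows more confident that the state is $1$. The value of the remaining information falls exactly as fast as his expected remaining bill, so he is always just willing to continue. He pays $1/2$ on average. Type $\theta_H$ would expect to pay $1/4+(\ln2)/2\approx0.597$ on this clock, so the seller can charge him that amount up front.

A discrete installment is wasteful because, while it is being paid, the clock cannot stop in state $0$. ◊

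### 5.2 Can the optimal revenue be computed exactly?

When the buyer cannot quit, full surplus extraction is governed by linear conditions, as in Crémer and McLean (1988) and BKP. With quitting, there is a constraint at every spending limit, and these constraints can encode a counting problem.

**Theorem 4 (Hardness).** *The following problems are #P-hard under polynomial-time Turing reductions, even with two types:*

1. *deciding whether some protocol earns the full surplus;*
2. *computing $R^*$ to within $2^{-k}$, with $k$ given in unary.*

In the proof, the high type's incentive to quit imposes, at each time $s$, a linear program on the probabilities that the low type's clock is still running. The cheapest clock that deters him costs the integral of the program's value over $s$. We choose the program so that this integral determines the volume of a knapsack polytope.

## 6 Conclusion

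For a buyer who can walk away, the seller needs no instrument richer than a menu of clocks. Treating the buyer's quitting plans as types makes the design of such menus a convex problem that can be approximated efficiently. In general it cannot be solved exactly, since an optimal protocol may not exist and the optimal revenue is hard to compute.

Two questions remain. First, Corollary 2 does not cover the target $R=R^*$: we do not know whether it is decidable that the supremum is attained. Second, Theorems 2 and 3 place the worst-case number of installments between order $1/\varepsilon$ and order $1/\varepsilon^2$, up to a logarithmic factor, and we do not know the exact exponent.

## A Omitted proofs

### A.1 Proofs for Section 3

**Proof of Theorem 1.** Let $\sigma_\theta$ be the strategy of type $\theta$ and $W_\theta$ its payoff. Let $x^\theta_{t,a}(\omega)$ be the probability that, in state $\omega$, the strategy $\sigma_\theta$ pays $t$ in total and takes action $a$. This probability does not depend on which type uses $\sigma_\theta$. Let $c_\theta$ be the clock whose message $(t,a)$ has time $t$ and likelihood $x^\theta_{t,a}$. Then
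$$W_\theta=\sum_{t,a}\big[u_{\theta,a}(x^\theta_{t,a})-t\,\pi_\theta(x^\theta_{t,a})\big]\le U_\theta(c_\theta).\tag{3}$$

Fix $\theta,\theta'$, and $b$, and let $S$ refer to $c_{\theta'}$. In the original protocol, let type $\theta$ follow $\sigma_{\theta'}$ with two changes.

- If $\sigma_{\theta'}$ is about to make a payment that takes the total above $b$, he quits and takes an action that attains $v_\theta(S(b))$.
- If $\sigma_{\theta'}$ ends with total $t\le b$ and action $a$, he instead takes an action that attains $v_\theta(x^{\theta'}_{t,a})$.

Payments are nonnegative, so the first case occurs exactly when $\sigma_{\theta'}$ would pay more than $b$ in total. This event has likelihood $S(b)$, and on it he pays at most $b$. His payoff is therefore at least $U_\theta(c_{\theta'},b)$. Optimality of $\sigma_\theta$ gives $U_\theta(c_{\theta'},b)\le W_\theta$.

Taking $\theta'=\theta$ and $b$ large shows that (3) holds with equality. Hence, the menu is incentive compatible and preserves payoffs. It preserves expected payments by construction.

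For the converse, let the buyer choose a clock at the root. Within a clock, a single path leads through all the requests for payment. Quitting just before a seller node is weakly dominated by first hearing the seller. Thus, each type has an optimal strategy that consists of a clock, a last stage at which to pay, and optimal actions. Its payoff is of the form (1), so incentive compatibility makes it optimal to follow one's own clock to the end. ∎

**Proof of Proposition 1.** Discard messages with $x_j=0$. Write $x_j=p_j\eta_j/\mu_0$, where $p_j=\sum_\omega\mu_0(\omega)x_j(\omega)$ and $\eta_j\in\Delta(\Omega)$. The condition $\sum_jx_j=\mathrm e$ is equivalent to $\sum_jp_j\eta_j=\mu_0$, which implies $\sum_jp_j=1$.

Because $\pi_\theta$ and $u_{\theta,a}$ are linear and $v_\theta$ is homogeneous, the profile of the clock is $\sum_jp_j\hat{\mathrm w}(\eta_j,t_j)$. Conversely, any such convex combination with mean posterior $\mu_0$ defines a clock. This gives the formula for $\mathrm W$. Each graph is a finite union of polytopes, so $\mathrm W$ is a polytope.

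The payoff $U_\theta(c,b)$ is the maximum over $a$ of the payoffs of the plans $(\theta,b,a)$. It is nonincreasing in $b$ between consecutive points of $\mathcal T$, and it equals $U_\theta(c)$ for $b\ge\max\mathcal T$. Incentive compatibility is therefore a finite system of linear inequalities on a point of $\mathrm W^\Theta$, and revenue is linear in that point.

By linear programming duality, an optimal point maximizes a Lagrangian over $\mathrm W^\Theta$. The Lagrangian separates into one linear function $\lambda_\theta\cdot\mathrm w$ for each clock. Maximizing such a function over $\mathrm W$ is the stated persuasion problem. ∎

**Proof of Corollary 1.** Take variables $x^\theta_{t,a}\in\mathbb R_+^\Omega$, for $t\in\mathcal T$ and $a\in A$, with $\sum_{t,a}x^\theta_{t,a}=\mathrm e$. Let $W_\theta$ be the linear expression in (3). Add scalar variables $y^{\theta,\theta'}_{t,a}$ with $y^{\theta,\theta'}_{t,a}\ge u_{\theta,a'}(x^{\theta'}_{t,a})$ for all $a'$. Maximize $\sum_\theta q_\theta\sum_{t,a}t\,\pi_\theta(x^\theta_{t,a})$ subject to
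$$W_\theta\ge\sum_{t\le b,\;a}\big[y^{\theta,\theta'}_{t,a}-t\,\pi_\theta(x^{\theta'}_{t,a})\big]+\sum_{t>b,\;a}\big[u_{\theta,a'}(x^{\theta'}_{t,a})-b\,\pi_\theta(x^{\theta'}_{t,a})\big]$$
for all $\theta,\theta'$, $b\in\mathcal T$, and $a'\in A$. This program has polynomial size.

Every feasible solution is an incentive compatible menu, because $U_\theta(c_\theta)\ge W_\theta$. Conversely, apply Theorem 1 to any incentive compatible menu with times in $\mathcal T$. The resulting menu is a feasible solution with the same revenue. ∎

### A.2 Proofs for Section 4

**Proof of Theorem 2.** Let $\delta=1/\lceil5/\varepsilon\rceil$ and $\beta=\delta^2R_0$. Define $g_0=0$ and $g_k=\beta(1+\delta^2)^{k-1}$ for $k\ge1$. Let $n$ be the least index with
$$g_n\ge\bar u\big(1+\lceil\log_2(\bar u/\beta)\rceil\big),$$
and set $\mathcal T=\{(1-\delta)g_k:0\le k\le n\}$. Then $n$ satisfies the stated bound, and $\mathcal T$ has polynomial size. By Corollary 1, it suffices to show that $R(\mathcal T)\ge(1-5\delta)R^*$.

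Fix an incentive compatible menu and a type $\theta$. Let $W$ be his payoff and $p^*$ his expected payment.

*Step 1: long clocks matter little.* For his own clock, let $P(b)=\int_b^\infty\pi_\theta(S(s))\,ds$. By (2) and the bounds on $v_\theta$,
$$0\le W-U_\theta(c_\theta,b)\le\bar u\,\pi_\theta(S(b))-P(b).\tag{4}$$
Hence, $P(0)\le\bar u$ and $P'\le-P/\bar u$ almost everywhere, so $P(b)\le\bar u e^{-b/\bar u}$. Because $S$ is nonincreasing,
$$\bar u\,\pi_\theta(S(g_n))\le P(g_n-\bar u)\le\bar u e^{1-g_n/\bar u}\le\beta.$$
Let $\tilde G$ be his expected action payoff and $\tilde p$ his expected payment when he uses his own clock with limit $g_n$. By (4),
$$\tilde G-\tilde p\ge W-\beta,\qquad\tilde p\ge p^*-\beta.\tag{5}$$

*Step 2: rounding.* In every clock, keep the messages and their likelihoods. Replace each time $t\le g_n$ by $1-\delta$ times the smallest $g_k\ge t$. Replace each time $t>g_n$ by $g_n+\bar u$.

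By (2), paying beyond $(1-\delta)g_n$ is never strictly better than quitting. Thus, each type has an optimal strategy in the new protocol that picks a clock and a limit $(1-\delta)g_k$, and whose total payment always lies in $\mathcal T$.

The limit $(1-\delta)g_k$ in a new clock delivers the same messages as the limit $g_k$ in the old one. The two strategies therefore have the same action payoff $G$. Their expected payments, $p'$ in the new clock and $p$ in the old one, satisfy
$$(1-\delta)p\le p'\le(1-\delta)\big[(1+\delta^2)p+\beta\big].\tag{6}$$

*Step 3: payments fall little.* Let $(G,p,p')$ describe the optimal strategy of type $\theta$ from Step 2. He could instead use his own clock with limit $(1-\delta)g_n$. By (5) and (6),
$$G-p'\ge\tilde G-(1-\delta+\delta^2)\tilde p-\beta\ge W-2\beta+\delta(1-\delta)\tilde p.$$
Incentive compatibility of the old menu gives $G-p\le W$. Subtracting, and using (6) again,
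$$\frac{\delta}{1-\delta}\,p'\ge p-p'\ge\delta(1-\delta)\tilde p-2\beta.$$
Consequently,
$$p'\ge(1-\delta)^2\tilde p-2\beta/\delta\ge(1-2\delta)p^*-3\delta R_0.$$

Theorem 1 turns the new protocol, with these strategies, into an incentive compatible menu with times in $\mathcal T$ and the same payments. Averaging over types and taking the supremum over the original menus gives
$$R(\mathcal T)\ge(1-2\delta)R^*-3\delta R_0\ge(1-5\delta)R^*.\qquad∎$$

**Proof of Corollary 2.** If $R_0=0$, then $R^*=0$. Otherwise, run the algorithm of Theorem 2 with $\varepsilon=1/2,1/4,\dots$. Answer yes if the revenue found is at least $R$, and no if it is below $(1-\varepsilon)R$. Both answers are correct, and one of them is reached whenever $R\ne R^*$. ∎

### A.3 Proofs for Section 5

**Proof of Theorem 3.** *Upper bound.* Fix a protocol with at most $n$ payment nodes on each path, and optimal strategies. Let $P_\omega$ be the expected payment of $\theta_L$ in state $\omega$, and $e_\omega$ his probability of a wrong guess. Let $p_L=(P_0+P_1)/2$, and let $p_H$ be the expected payment of $\theta_H$.

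Type $\theta_L$ can quit at once, so $(e_0+e_1)/2\le1/2-p_L$. Type $\theta_H$ obtains at most $-p_H$ and can imitate $\theta_L$, so
$$p_H\le\frac{P_0+3P_1}{4}+3\cdot\frac{e_0+3e_1}{4}\le\frac{p_L}2+\frac{P_1}2+\frac92\Big(\frac12-p_L\Big).$$
Revenue therefore satisfies
$$\tfrac45p_L+\tfrac15p_H\le\tfrac9{20}+\tfrac1{10}P_1.\tag{7}$$

To bound $P_1$, consider the nodes that the strategy of $\theta_L$ reaches. For each such node, let $y_\omega$ be the probability of reaching it in state $\omega$. Let $r=\sum_\omega y_\omega m_\omega$, where $m_\omega$ is the expected payment from that node onward in state $\omega$.

Continuing from the node contributes at most $-r/2$ to his payoff, whereas quitting there contributes $-\min\{y_0,y_1\}/2$. Optimality thus requires
$$r\le\min\{y_0,y_1\}.$$

Assign to the node the value $\Phi=y_1\ln(1+r/y_1)$, with $\Phi=0$ if $y_1=0$. As a function of $(y_1,r)$, $\Phi$ is concave and homogeneous, and hence superadditive. It is zero wherever he stops. It is unchanged when he moves at a buyer node. At a seller node, it is at least the sum of its values at the children.

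Now take a node where he pays $t$ and $y_1>0$. There, $r$ falls by $d=t(y_0+y_1)$. Put $z=d/(y_1+r)$. Then $z\ge t$ because $r\le y_0$, and $z\ge d/(2y_1)$ because $r\le y_1$. So $\Phi$ falls by
$$-y_1\ln(1-z)\ge y_1z+\frac{y_1z^2}2\ge y_1t+\frac{d^2}{8y_1}.$$
At a node with $y_1=0$, we have $r=d=0$.

Let $r_0=P_0+P_1\le1$ be the value of $r$ at the root. Summing over the nodes where he pays gives $\sum y_1t=P_1$, $\sum d=r_0$, and $\sum y_1\le n$. By the Cauchy–Schwarz inequality,
$$P_1\le\ln(1+r_0)-\frac{r_0^2}{8n}\le\ln2-\frac1{8n},$$
where the last step holds because the middle expression is increasing in $r_0$ on $[0,1]$. By (7), $R_n\le(9+2\ln2)/20-1/(80n)$.

*Lower bound.* Let $h=1-2^{-1/n}$ and $y_k=2(1-h)^k-1$, so that $y_0=1$, $y_n=0$, and $1/2\le nh\le\ln2$. Give $\theta_L$ a clock that reveals the state when it stops, with $S(b)=(y_k,1)$ for $b\in[kh,(k+1)h)$ and $k<n$, and $S(nh)=0$.

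Since $y_k-y_{k+1}=h(1+y_k)$, the remaining payments after time $kh$, weighted by their likelihoods and summed over the two states, equal $y_k$. We apply (2) to each type.

- Type $\theta_L$ has remaining expected payment $y_k/2$ and loses $y_k/2$ by quitting. He is willing to continue, and he pays $1/2$ in expectation.
- Type $\theta_H$ has remaining expected payment at most $3y_k/4$ and loses $3y_k/4$ by quitting. His best use of this clock is to follow it to the end, at expected cost $(1-nh)/4+3nh/4=1/4+nh/2$.

Offer $\theta_H$ full information at the up-front price $1/4+nh/2$, which lies in $[1/2,3/4]$. The menu is incentive compatible and earns $9/20+nh/10$. Because $nh\ge\ln2-(\ln2)^2/(2n)$, this is at least $(9+2\ln2)/20-1/(40n)$.

Letting $n\to\infty$ in the two bounds identifies $R^*$ and completes the proof. ∎

**Proof of Theorem 4.** We use the following theorem of Dyer and Frieze (1988): given positive integers $w_1,\dots,w_m$ and $Q$ in binary, it is #P-hard to compute the volume of $\{\xi\in[0,1]^m:w\cdot\xi\le Q\}$.

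By inclusion–exclusion, this volume is an integer multiple of $1/(m!\prod_jw_j)$. For rational $Q\ge0$, define
$$I(Q)=\int_{[0,1]^m}(w\cdot\xi-Q)^+\,d\xi.$$
The density of $w\cdot\xi$ is at most $1$, so $[I(Q)-I(Q+t)]/t$ is within $t$ of one minus the volume. It therefore suffices to compute $I(Q)$ to any requested number of bits in polynomial time, using an oracle for either problem.

*Step 1: a parametric program.* Let $\Lambda(z)=\min\{2z,2-2z\}$ be the tent map. Fix an integer $K\ge1$, and put $N=mK$ and $\kappa=16^{-N}/(2\|w\|_1)$. For $s\in[0,1]$ and $z\in\mathbb R^N$, with the convention $z_0=s$, define
$$G(s,z)=-\sum_{i=1}^N8^{-i}z_i+\max_{1\le i\le N}\big(z_i-\Lambda(z_{i-1})\big)^++\kappa\Big(\sum_{j=1}^mw_jz_{jK}-Q\Big)^+.$$
This is the maximum of $2(2N+1)$ affine functions
$$G_\rho(s,z)=\beta_\rho+\gamma_\rho s+\alpha_\rho\cdot z,\qquad|\gamma_\rho|\le2,\quad\|\alpha_\rho\|_\infty\le3.$$
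Moreover, $G(0,0)=G(1,0)=0$.

We claim that $G(s,\cdot)$ is minimized at the point $z^*(s)$ with coordinates $z^*_i(s)=\Lambda^i(s)$. Given $z$, let $d_i=\Lambda(z_{i-1})-z_i$, and let $M=\max_i(-d_i)^+$ be the middle term of $G$. Because $\Lambda$ is $2$-Lipschitz, induction gives
$$|z_i-z_i^*|\le\sum_{j\le i}2^{i-j}|d_j|,\qquad z_i-z_i^*\le-d_i+\sum_{j<i}2^{i-j}|d_j|.$$
Using $-d_j\le-|d_j|+2M$,
$$\sum_i8^{-i}(z_i-z_i^*)\le\sum_j8^{-j}\Big(-d_j+\frac{|d_j|}3\Big)\le-\frac23\,8^{-N}\sum_j|d_j|+\frac27M.$$
The last term of $G$ differs between $z$ and $z^*$ by at most $\kappa\|w\|_12^N\sum_j|d_j|=\frac128^{-N}\sum_j|d_j|$. The middle term vanishes at $z^*$. Hence, $G(s,z)\ge G(s,z^*(s))$, as claimed.

Write $h(s)=G(s,z^*(s))$. Since $z_i^*$ is $2^i$-Lipschitz, $h$ is $1$-Lipschitz. Also, $z^*$ and $h$ vanish at $s=0$ and $s=1$.

The map $\Lambda^K$ sends each dyadic interval of length $2^{-K}$ affinely onto $[0,1]$. For uniform $s$, the dyadic intervals that contain $\Lambda^K(s),\dots,\Lambda^{mK}(s)$ are therefore independent and uniform. Each $\Lambda^i(s)$ is itself uniform. It follows that
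$$\int_0^1h(s)\,ds=-\frac12\sum_{i=1}^N8^{-i}+\kappa\tilde I,\qquad|\tilde I-I(Q)|\le\|w\|_12^{-K}.\tag{8}$$

*Step 2: a survival curve.* Let $\delta=2^{-N-1}$, $\lambda=\delta/(3N)<1/10$, and $D=\{1,\dots,N\}\times\{+,-\}$. For $X\in\mathbb R^D$, let $\sigma(X)$ be the average of its coordinates, and let $z_i(X)=(X_{i,+}-X_{i,-})/(2\delta)$. Define
$$\sigma^*(s)=1-s+\lambda h(s),\qquad X^*_{i,\pm}(s)=\sigma^*(s)\pm\delta z_i^*(s),\qquad\tau=\int_0^1\sigma^*(s)\,ds.$$
Each coordinate of $X^*$ decreases from $1$ to $0$ on $[0,1]$. The slope of $\sigma^*$ lies in $[-1.1,-0.9]$, and $\tau\in[0.45,0.55]$. We will need that
$$\int_s^1\sigma^*\le\tau\,\sigma^*(s)\quad\text{for all }s\in[0,1].\tag{9}$$
Where $\sigma^*(s)\le0.8$, the left side is at most $\sigma^*(s)^2/1.8\le0.45\,\sigma^*(s)$. On the initial interval where $\sigma^*\ge0.8$, the right side minus the left side starts at zero and has derivative at least $0.8-0.55\times1.1>0$. This proves (9).

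For each $\rho$, define a constant and a linear function by
$$k_\rho=\frac{-\lambda(\beta_\rho+\gamma_\rho)}{1-\lambda\gamma_\rho},\qquad C_\rho(X)=\frac{\sigma(X)-\lambda\,\alpha_\rho\cdot z(X)}{1-\lambda\gamma_\rho}.$$
By the choice of $\lambda$, the coefficients $C_{\rho,d}$ of $C_\rho$ lie in $[0,1.25/N]$. Since $G(1,0)=0$, we have $k_\rho\ge0$ for all $\rho$, and $k_{\rho_0}=0$ for some $\rho_0$. Direct calculation gives
$$(1-\lambda\gamma_\rho)\big[s+k_\rho+C_\rho(X)-1\big]=\sigma(X)-(1-s)-\lambda G_\rho(s,z(X)).\tag{10}$$
Setting $s=0$ and $X=\mathrm e$, and using $G(0,0)=0$, yields $\min_\rho[k_\rho+C_\rho(\mathrm e)]=1$.

*Step 3: the instance.* Fix rational parameters $V\in[2/5,9/10]$ and $\zeta\in(0,1/20]$. A state consists of a location in $D\cup\{0\}$ and a bit. There are two equally likely types, and both regard the bit as uniform and independent of the location.

- Type $\theta_L$ believes that the location is uniform on $D$.
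- Type $\theta_H$ believes that it is $0$ with probability $1-\zeta$, and uniform on $D$ otherwise.

An action consists of an index $\rho$ and a guess of the bit. A right guess yields $0$. A wrong guess costs $\theta_L$ the amount $2V$. It costs $\theta_H$ the amount $2k_\rho/(1-\zeta)$ at location $0$, and $4NC_{\rho,d}/\zeta$ at location $d\in D$.

Given a likelihood vector $x$, average it over the bit, and write the result as $(x_0,X)$ with $X\in\mathbb R^D$. Guessing at random shows that
$$v_{\theta_L}(x)\ge-V\sigma(X),\qquad v_{\theta_H}(x)\ge-\min_\rho\big[k_\rho x_0+C_\rho(X)\big],\tag{11}$$
with equality if $x$ does not depend on the bit. Thus, $V_{\theta_L}=V$ and $V_{\theta_H}=1$, and the full surplus is $F=(V+1)/2$.

*Step 4: if $V\le\tau-\zeta$, then $R^*\le F-\zeta/18$.* Take an incentive compatible menu, and write its revenue as $F-g/2$. Neither type pays more than his value, so $\theta_L$ pays at least $V-g$ and $\theta_H$ pays at least $1-g$. The payoff of $\theta_H$ is therefore at most $-1+g$.

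Participation implies that $\theta_L$ loses at most $g$ from wrong guesses. If $e_d$ is his probability of a wrong guess at location $d$, this says $(V/N)\sum_de_d\le g$.

Let $\theta_H$ take the clock of $\theta_L$ with limit $s\in[0,1]$. If a message arrives, he uses the index $\rho_0$ and the guess of $\theta_L$. His expected loss on these events is at most
$$2\sum_dC_{\rho_0,d}\,e_d\le2.5\,g/V\le6.25\,g.$$
Let $X(s)$ be the restriction to $D$ of $S(s)$, averaged over the bit. He pays at most $s$, so incentive compatibility and (11) give
$$s+k_\rho+C_\rho(X(s))-1\ge-7.25\,g\quad\text{for every }\rho.$$
By (10), the bound $1-\lambda\gamma_\rho\le1.2$, and Step 1,
$$\sigma(X(s))\ge1-s+\lambda G\big(s,z(X(s))\big)-9g\ge\sigma^*(s)-9g.$$
Type $\theta_L$ pays $\int_0^\infty\sigma(X(s))\,ds$, which is at most $V$. Hence, $V\ge\tau-9g$, and so $g\ge\zeta/9$. Theorem 1 extends the bound to all protocols.

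*Step 5: if $V\ge\tau+3\zeta$, then some protocol earns $F$.* Take an integer $n\ge2/\zeta$, and let
$$\Delta=V-\frac1n\sum_{k=1}^n\sigma^*(k/n).$$
Because $\sigma^*$ is decreasing, $3\zeta\le V-\tau\le\Delta<1$.

Give $\theta_L$ a clock whose stopping time does not depend on the bit and which reveals the state when it stops. At location $0$, it stops at time $2$. On $D$, its survival vector is $\mathrm e$ before time $\Delta$, and drops to $X^*(k/n)$ at time $\Delta+(k-1)/n$, for $k=1,\dots,n$. Give $\theta_H$ full information at the up-front price $1$.

Type $\theta_L$ pays exactly $V$ on his clock. Before time $\Delta$, his remaining expected payment is at most $V$, which is his loss from quitting. After the $k$th drop, (9) bounds his remaining expected payment by
$$(1/n+\tau)\,\sigma^*(k/n)\le V\sigma^*(k/n),$$
which is again his loss from quitting. So he is willing to continue and obtains $-V$. The other clock gives him no more.

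Type $\theta_H$ obtains $-1$ from his own clock. Suppose he takes the other clock with limit $b$.

- If $b<\Delta$, he learns nothing and obtains at most $-1$.
- If $b\ge2$, he pays at least $2(1-\zeta)\ge1$.
- Otherwise, let $k$ be the number of drops up to time $b$. He pays at least $(1-\zeta)(\Delta+(k-1)/n)\ge k/n$. By (10) and (11), at $s=k/n$ and $X=X^*(k/n)$, he also loses at least $1-k/n$ from wrong guesses.

The menu is therefore incentive compatible, and it earns $F$.

*Step 6: conclusion.* By Steps 4 and 5, an oracle for either problem yields a test that answers yes when $V\ge\tau+3\zeta$ and no when $V\le\tau-\zeta$. Bisection on $V\in[2/5,9/10]$ then finds $\tau$ to within $4\zeta$, using $O(\log(1/\zeta))$ calls.

Since $\tau=1/2+\lambda\int_0^1h$, equation (8) determines $I(Q)$ to within
$$\|w\|_12^{-K}+\frac{4\zeta}{\lambda\kappa}.$$
Any requested number of bits of precision is reached by taking $K$ and $\log(1/\zeta)$ polynomially large. The instances have $4N+2$ states, $4(2N+1)$ actions, two types, and data of polynomial length. This completes the reduction. ∎
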